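\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand\ob{\mathfrak{ob}}
\newcommand\spc{\mathfrak{s}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bcc{\mathbf{c}}
\newcommand\ba{\boldsymbol{\alpha}}
\newcommand\bb{\boldsymbol{\beta}}
\newcommand\bg{\boldsymbol{\gamma}}
\newcommand\HF{\mathit{HF}}
\newcommand\HM{\mathit{HM}}
\newcommand\CF{\mathit{CF}}
\newcommand\SFH{\mathit{SFH}}
\newcommand\SFC{\mathit{SFC}}
\newcommand\SHM{\underline{\mathit{SHM}}}
\newcommand\HMto{\check{\mathit{HM}}_{\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the equivalence of contact invariants]{A short proof of the equivalence of contact invariants in sutured Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

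\begin{abstract}
Baldwin and Sivek proved that sutured Heegaard Floer homology and sutured monopole Floer homology are isomorphic by a map which matches their contact invariants. We give a much shorter proof. Like theirs, it passes through the theorem of Taubes and of Colin, Ghiggini, and Honda for closed manifolds. In place of their analysis of the Heegaard Floer complex of a closure, we apply the five lemma to the Honda--Kazez--Mati\'c gluing map, which preserves contact classes by construction. The proof uses neither Lekili's isomorphism nor the uniqueness half of Giroux's correspondence.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of a theorem of Baldwin and Sivek \cite{BS} which identifies two invariants of contact 3-manifolds with convex boundary. The first lies in sutured Heegaard Floer homology, where it can often be computed. The second lies in sutured monopole Floer homology, where it behaves well under exact symplectic cobordisms. Baldwin and Sivek used the identification to show that the Legendrian invariants in knot Floer homology obstruct Lagrangian concordance.

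We state the theorem below, and then outline our proof and its relation to earlier work. Coefficients are in $\mathbb{Z}/2\mathbb{Z}$ or in the Novikov field $\Lambda$ of series $\sum_i t^{r_i}$ over $\mathbb{Z}/2\mathbb{Z}$, with real exponents, only finitely many of which lie below any given bound.

\subsection{The equivalence}

Let $(Y,\xi)$ be a closed contact 3-manifold and $\eta$ a 1-cycle in $Y$, and let $\Gamma_\eta$ be the associated local system with fiber $\Lambda$. There is a class $c_{\HM}(\xi)\in\HMto(-Y,\spc_\xi;\Gamma_\eta)$, due to Kronheimer and Mrowka \cite{KMcontact}. Each open book $\ob$ compatible with $\xi$ also gives a class $c_{\HF}(\ob)\in\HF^+(-Y,\spc_\xi;\Gamma_\eta)$, due to Ozsv\'ath and Szab\'o \cite{OScontact,HKMclosed}. These are related by the results of \cite{Taubes,CGH}, which we use in the same form as \cite{BS}.

\begin{theorem}[Taubes, Colin--Ghiggini--Honda]\label{thm:closed}
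Given an open book $\ob$ compatible with $\xi$, there are $\Lambda$-module isomorphisms
\[\HF^+(-Y,\spc;\Gamma_\eta)\to\HMto(-Y,\spc;\Gamma_\eta),\qquad \spc\in\mathrm{Spin}^c(-Y),\]
and the one for $\spc_\xi$ takes $c_{\HF}(\ob)$ to $c_{\HM}(\xi)$.
\end{theorem}

Now let $(M,\Gamma,\xi)$ be a \emph{sutured contact manifold}: a compact contact 3-manifold without closed components, whose boundary is convex with dividing set $\Gamma$. Honda, Kazez, and Mati\'c \cite{HKM} defined a class $c_{\HF}(\xi)\in\SFH(-M,-\Gamma)$, and Baldwin and Sivek \cite{BSshm} defined a class $c_{\HM}(\xi)\in\SHM(-M,-\Gamma)$. We reprove the main theorem of \cite{BS}.

\begin{theorem}[Main Theorem; Baldwin--Sivek]\label{thm:main}
For every sutured contact manifold $(M,\Gamma,\xi)$, some $\Lambda$-module isomorphism
\[\SFH(-M,-\Gamma)\otimes\Lambda\to\SHM(-M,-\Gamma)\]
takes $c_{\HF}(\xi)\otimes1$ to $c_{\HM}(\xi)$.
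\end{theorem}

\begin{remark}
As in \cite{BS}, we prove this for the class of an arbitrary compatible partial open book (Theorem \ref{thm:mainob}), without assuming that any two partial open books have a common stabilization. All of the applications in \cite{BS} therefore follow from the proof given here.
\end{remark}

\subsection{Proof outline}

By definition, $\SHM(-M,-\Gamma)$ is a summand of the monopole Floer homology of $-Y$, where $Y=M\cup X$ is a closed manifold containing a distinguished surface $R$. The class $c_{\HM}(\xi)$ is the invariant of an extension of $\xi$ over $X$. Theorem \ref{thm:closed} carries this summand and this class to a Heegaard Floer group $\HF^+(-Y|{-}R;\Gamma_\eta)$. The substance of Theorem \ref{thm:main} is the comparison of that group with $\SFH(-M,-\Gamma)$.

Up to this point we follow \cite{BS}. Baldwin and Sivek go on to draw a Heegaard diagram adapted to $R$, modifying the one with which Lekili \cite{Lekili} had compared the groups without their contact classes. They list its generators in the extremal $\mathrm{Spin}^c$ structures, and exclude unwanted disks and triangles by estimates on periodic domains, valid for large genus and after sufficient winding. A spectral sequence and a computation of a cobordism map complete their argument. We know of no other proof. In particular, the later comparison with sutured embedded contact homology \cite{CGHsut} relies on Lekili's theorem and does not address contact classes.

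Our proof replaces all of this with the following three steps.
\begin{enumerate}
\item A contact handle decomposition of $X$ extends a diagram for $M$ to one for $Y$. Adjoining a fixed tuple of intersection points to each generator defines a map
\[A:\SFH(-M,-\Gamma)\otimes\Lambda\to\HF^+(-Y|{-}R;\Gamma_\eta),\]
which visibly preserves contact classes.
\item Keep $X$ fixed and let $M$ vary. The map $A$ is an isomorphism when $M$ is a product, because the contact classes generate both sides. It is an isomorphism when $R_\pm(\Gamma)$ is compressible, because both sides vanish. Moreover, it commutes with surgery exact triangles.
\item After adding 1-handles, which affects neither contact invariant, every $M$ can be reached from these two cases through surgery triads. So $A$ is an isomorphism by the five lemma.
\end{enumerate}
The only calculation with domains is Lemma \ref{lem:local}, which consists of three linear equations.

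The ingredients have a history. The map in (1) is the gluing map of Honda, Kazez, and Mati\'c \cite{HKM,HKMtqft}, in the form given by Juh\'asz and Zemke \cite{JZ} (see also \cite{LS}), followed by the natural map from $\widehat{\HF}$ to $\HF^+$. Local counts like Lemma \ref{lem:local} appear in \cite{HKMclosed,JZ,BS}. We prove the few properties of this map that we need.

Reducing an isomorphism theorem to generators under surgery triads is also a known strategy. It is described by Ni \cite{Ni}, who proves a stronger generation theorem than (3), requiring no 1-handles. Generation for bordered manifolds was studied earlier by Baldwin and Bloom and by Culler \cite{Culler}. We include a short proof of (3). It follows the scheme by which Li and Ye \cite{LY} compared Euler characteristics, passing first to handlebodies and then to products, and it uses Baldwin and Sivek's interpretation of contact 2-handles and bypasses as surgeries \cite{BSshm}. Our contribution is the observation that this strategy applies to the gluing map into a contact closure, and yields both the isomorphism and the identification of contact classes.

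\subsection{Organization}
Section \ref{sec:background} fixes conventions and states the results we quote. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Sutured manifolds and partial open books}\label{ssec:pob}

All sutured manifolds are balanced \cite{Juhasz}. We often abbreviate $(M,\Gamma)$ to $M$, $(-M,-\Gamma)$ to $-M$, and $R_\pm(\Gamma)$ to $R_\pm$. We call $M$ \emph{compressible} if some simple closed curve in $R_+$ or $R_-$ bounds a disk in $M$ but not in that surface. For a compact surface $S$ without closed components, $H(S)$ is the product sutured manifold $(S\times[-1,1],\partial S\times\{0\})$, and $\xi_S$ is its standard tight contact structure.

A \emph{product disk} is a properly embedded disk whose boundary meets $\Gamma$ transversely in two points. Attaching a \emph{contact 1-handle} is the inverse of cutting along a product disk. A \emph{contact 2-handle} is attached along a curve which meets $\Gamma$ twice, and each of its two free faces carries one arc of the new suture. Turned upside down, a contact 2-handle is a contact 1-handle. We use the same terms for the underlying operations on sutured manifolds. As usual, Giroux flexibility allows us to glue contact manifolds along any identification of convex surfaces which matches their signed dividing sets.

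A partial open book $\ob=(S,P,h)$ with basis arcs $c_1,\dots,c_n$ determines disjoint curves
\[(c_i\times\{1\})\cup(\partial c_i\times[-1,1])\cup(h(c_i)\times\{-1\})\subset\partial H(S),\]
each meeting the suture twice. Any family of disjoint curves meeting the suture twice arises in this way, with $P$ a neighborhood of the $c_i$. One says that $\ob$ is \emph{compatible} with the result of attaching contact 2-handles to $(H(S),\xi_S)$ along these curves. If that result is the complement of a Darboux ball in a closed contact manifold, then the arcs cut $S$ into a disk, and $\ob$ is an ordinary open book for the closed manifold, equipped with a basis. We will need the following existence theorem from \cite{HKM}.

\begin{theorem}[Honda--Kazez--Mati\'c]\label{thm:exist}
Each sutured contact manifold is compatible with some partial open book.
\end{theorem}

\subsection{Sutured monopole Floer homology and contact invariants}

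Let $T$ be a connected surface of genus at least two with $\partial T\cong\Gamma$. Gluing $T\times[-1,1]$ to $M$ along a neighborhood of $\Gamma$ gives a manifold with boundary components $R_+\cup T$ and $R_-\cup T$. Joining these by a product $R\times[-1,1]$ gives a closed manifold $Y$ containing $R=R\times\{0\}$. For a suitable curve $\eta\subset R$, Kronheimer and Mrowka \cite{KM} set
\[\SHM(-M):=\HMto(-Y|{-}R;\Gamma_\eta).\]
Here and in Heegaard Floer homology, the notation $-Y|{-}R$ indicates the direct sum over those $\spc$ with $\langle c_1(\spc),[-R]\rangle=2g(R)-2$.

Baldwin and Sivek \cite[Section 3]{BSshm} extend a contact structure $\xi$ on $M$ to a contact structure $\bar\xi$ on such a $Y$, by gluing standard contact structures on $T\times[-1,1]$ and $R\times[-1,1]$ to an invariant collar of $\partial M$. The resulting \emph{contact closures} $(Y,R,\bar\xi,\eta)$ exist in all large genera $g(R)$. Every contact closure of sufficiently large genus computes their invariant, which is well-defined up to a unit:
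\[c_{\HM}(\xi):=c_{\HM}(\bar\xi)\in\HMto(-Y|{-}R;\Gamma_\eta).\]

\begin{remark}\label{rmk:local}
This construction involves only a collar of $\partial M$. Hence, if we remove $M$ from a contact closure and insert another sutured contact manifold with the same convex boundary, we obtain a contact closure of the latter.
\end{remark}

We quote two properties of this invariant from \cite[Sections 3 and 4]{BSshm}.

\begin{theorem}[Baldwin--Sivek]\label{thm:shm}\leavevmode
\begin{enumerate}
\item The module $\SHM(-H(S))\cong\Lambda$ is generated by $c_{\HM}(\xi_S)$.
\item Attaching a contact 1-handle induces an isomorphism on $\SHM$ which preserves $c_{\HM}$.
\end{enumerate}
\end{theorem}

\subsection{Heegaard Floer homology and contact invariants}\label{ssec:hf}

We write Heegaard diagrams for $-M$ as $(\Sigma,\bb,\ba)$, so that compressing $\Sigma$ along $\ba$ gives $R_+$ and compressing it along $\bb$ gives $R_-$. Domains in a sutured diagram vanish near $\partial\Sigma$, and periodic domains in a pointed diagram vanish at the basepoint $z$. A diagram or triple diagram is \emph{admissible} if it has no nonzero, nonnegative periodic domain. We count holomorphic curves in Lipshitz's cylindrical setting \cite{Lipshitz}.

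For a closed manifold, and a cycle $\eta$ drawn on the Heegaard surface, the complex $\CF^+$ with coefficients in $\Gamma_\eta$ has $\Lambda$-basis $[\bx,i]$, $i\geq0$. A curve with domain $D$ lowers $i$ by $n_z(D)$ and is weighted by $t^{\partial_\alpha D\cdot\eta}$. Replacing $\eta$ by a homologous cycle merely rescales the basis by powers of $t$.

Contact handles have a simple description in terms of diagrams \cite{HKM,JZ}. A contact 1-handle adds a band to $\partial\Sigma$, and so does not change the sutured Floer complex $\SFC(\Sigma,\bb,\ba)$. Next, suppose contact 2-handles are attached along disjoint curves $s_1,\dots,s_m\subset\partial M$. Isotope the arcs $s_j\cap R_+$ and $s_j\cap R_-$ off the compressing disks, to obtain arcs
\[a_j\subset\Sigma\smallsetminus\ba\quad\text{and}\quad b_j\subset\Sigma\smallsetminus\bb.\]
Attach a band $B_j=[-2,2]\times[-3,3]$ to $\partial\Sigma$ along its vertical sides, at the two points of $s_j\cap\Gamma$. Close up $a_j$ to a new $\alpha$-curve with the strand $y=x$ in $B_j$, and close up $b_j$ to a new $\beta$-curve with the strand $y=-x$. The result is a diagram for the new sutured manifold. Let $c^j$ be the point where the two strands cross.

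The handedness of this crossing is fixed as follows. For a domain $D$ and a crossing $p$ of two strands in a band, let $\delta_p(D)$ be the sum of the multiplicities of $D$ in the quadrants above and below $p$, minus the sum in the quadrants to the left and right. We require that a Whitney disk from $\bx$ to $\by$ satisfy
\begin{equation}\label{eqn:corner}
\delta_{c^j}(D)=\#(\bx\cap\{c^j\})-\#(\by\cap\{c^j\}).
\end{equation}
The same rule, $+1$ for an input and $-1$ for an output, then holds for any ordered pair of attaching sets at a crossing where the first has the smaller slope. The signs are reversed where the first has the larger slope.

Given a partial open book $\ob$, apply this construction to the diagram for $-H(S)$ which has no curves. The crossings form a cycle $\bcc_{\ob}$, and
\[c_{\HF}(\ob):=[\bcc_{\ob}]\in\SFH(-M)\]
is the class which defines $c_{\HF}(\xi)$ in \cite{HKM}. Contact 1-handles add bands to $S$ and do not change this class. If $\ob$ is an ordinary open book, we cap off the diagram with a disk containing $z$, and $c_{\HF}(\ob)\in\HF^+(-Y;\Gamma_\eta)$ is the class of $[\bcc_{\ob},0]$ \cite{HKMclosed}.

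\subsection{Exact triangles and vanishing}\label{ssec:triangle}

A \emph{surgery triad} consists of three Dehn fillings $M_0,M_1,M_2$ of the same torus boundary component, along slopes which pairwise intersect once. Its members will be either closed manifolds or sutured manifolds with a common sutured boundary. We read the indices modulo $3$.

A triad can be presented by diagrams $(\Sigma,\bb^k,\ba)$ for $-M_k$, $0\leq k\leq4$, of the following kind. The first curves of the $\bb^k$ represent the filling slopes in a punctured torus in $\Sigma$. The other curves of $\bb^k$ avoid this torus, and those of $\bb^{k+1}$ are small Hamiltonian translates of those of $\bb^k$. Finally, the triples $(\Sigma,\bb^{k+1},\bb^k,\ba)$ are admissible. Let $f_k$ count holomorphic triangles in this triple with a vertex at the top-degree generator of $(\bb^{k+1},\bb^k)$.

\begin{theorem}[Ozsv\'ath--Szab\'o, Grigsby--Wehrli, Ai--Peters]\label{thm:triangle}
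When the slopes are in the appropriate cyclic order, the maps $f_k$ form an exact sequence of the groups $\SFH(-M_k)$ in the sutured case. In the closed case they form an exact sequence of the groups $\HF^+(-M_k;\Gamma_\eta)$, for any cycle $\eta$ in the complement of the filling tori.
\end{theorem}

This is the exact triangle of \cite{OSprop,OSdouble}. See \cite[Section 4]{GW} for sutured manifolds, and \cite[Theorem 3.1]{AP}, whose proof applies equally in characteristic $2$, for local coefficients. We also need two vanishing results.

\begin{theorem}[Juh\'asz, Ozsv\'ath--Szab\'o]\label{thm:vanish}\leavevmode
\begin{enumerate}
\item If $M$ has connected boundary and is compressible, then $\SFH(-M)=0$.
\item If $\HF^+(Y,\spc;\Gamma_\eta)\neq0$, then $|\langle c_1(\spc),[Z]\rangle|\leq2g(Z)-2$ for every closed, connected, oriented surface $Z\subset Y$ of positive genus.
\end{enumerate}
\end{theorem}

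The first statement is \cite[Proposition 9.18]{Juhasz} together with the connected sum formula \cite[Proposition 9.15]{Juhasz}. The second is the adjunction inequality \cite[Section 7]{OSprop}.

\section{Proof of Main Theorem}\label{sec:proof}

We will prove Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:mainob}
Let $\ob$ be any partial open book compatible with $(M,\Gamma,\xi)$. Then some $\Lambda$-module isomorphism $\SFH(-M)\otimes\Lambda\to\SHM(-M)$ takes $c_{\HF}(\ob)\otimes1$ to $c_{\HM}(\xi)$.
\end{theorem}

The first three subsections construct the comparison map. In Subsection \ref{ssec:reduce} we deduce Theorem \ref{thm:mainob} from two statements, one Floer-theoretic and one topological, which are proved in the last two subsections.

\subsection{Heegaard diagrams for closures}\label{ssec:diagrams}

Let $F=F_g$ be a surface of genus $g\geq2$ with one boundary component. A \emph{marked manifold of genus $g$} is a connected sutured manifold $N$ with an orientation-preserving diffeomorphism $\partial N\to\partial H(F)$ which respects $R_\pm$. We consider these up to diffeomorphisms preserving the markings.

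Fix a contact closure $(Y_F,R,\bar\xi_F,\eta)$ of $(H(F),\xi_F)$, of genus large enough to compute $c_{\HM}(\xi_F)$. Let $X\subset Y_F$ be the complement of the interior of $H(F)$. This is a connected sutured contact manifold which contains $R$ and $\eta$. For a marked manifold $N$, let
\[Y_N=N\cup X.\]

By Theorem \ref{thm:exist}, $X$ is obtained from a product handlebody $V$ by attaching contact 2-handles. Turn this decomposition upside down. Then $Y_N$ is built from $N$ by attaching contact 1-handles, which gives a sutured manifold $N^+$, followed by contact 2-handles along disjoint curves $s_1,\dots,s_m\subset\partial N^+$, followed by a ball. These 2-handles and the ball make up $V$. None of the handles depends on $N$.

Choose an admissible diagram $(\Sigma,\bb,\ba)$ for $-N^+$. Add the bands $B_j$ and the new curves associated with the $s_j$, as in Subsection \ref{ssec:hf}, and cap off with a disk containing $z$. We call the resulting pointed diagram for $-Y_N$ an \emph{extended diagram}, and we write $\bcc_X=\{c^1,\dots,c^m\}$.

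Triple diagrams can be extended in the same way. Suppose $\bg$ is a third attaching set on $\Sigma$, equipped with disjoint arcs in $\Sigma\smallsetminus\bg$ which join the two feet of each $B_j$. We close these arcs up with the strands $y=1$. The three strands in $B_j$ then bound a small triangle $\Delta_j$ with corners $c^j$ and $(\pm1,1)$. We allow both of the orders $(\bg,\bb,\ba)$ and $(\bb,\ba,\bg)$, so that the $(\bb,\ba)$ vertex of a triangle is always an input.

The union $Q$ of the bands and the capping disk is a deformation retract of $V$. Since $X$ is obtained from $V$ by attaching 2-handles, $H_1(Q)\to H_1(X)$ is onto. We may therefore compute with a fixed cycle in the interior of $Q$ which is homologous to $\eta$ in $X$ and avoids the $\Delta_j$. With this choice, \emph{every domain supported in $\Sigma\cup\bigcup_j\Delta_j$ has weight $1$.}

\subsection{Domains in the bands}

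\begin{lemma}\label{lem:local}
Let $D$ be a nonnegative domain with $n_z(D)=0$ in an extended diagram or an extended triple.
\begin{enumerate}
\item If $D$ is the domain of a disk whose input contains $\bcc_X$, then its output contains $\bcc_X$, and $D$ is a domain of the original sutured diagram.
\item If $D$ is the domain of a triangle whose $(\bb,\ba)$ vertex contains $\bcc_X$, then its vertices contain all corners of the $\Delta_j$, and $D-\sum_j\Delta_j$ is a domain of the original sutured triple.
\item If $D$ is periodic, then it is a periodic domain of the original diagram or triple. In particular, extension preserves admissibility.
\end{enumerate}
\end{lemma}

\begin{proof}
The regions of $B_j$ above and below all of the strands adjoin the capping disk, so $D$ vanishes there.

In case (1), this gives $\delta_{c^j}(D)\leq0$, whereas \eqref{eqn:corner} gives $\delta_{c^j}(D)\geq0$. Hence the output contains $c^j$, and $D$ vanishes on $B_j$.

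In case (2), let $d$ be the multiplicity of $D$ in $\Delta_j$. Let $l$ and $l'$ be its multiplicities in the two regions between strands on the left of the band, below and above $y=1$ respectively. Define $r$ and $r'$ likewise on the right. For either order of the triple, one of the points $(\pm1,1)$ is a possible input at which the first strand has the larger slope, and the other is a possible output at which the first strand has the smaller slope. So at each of these points $\delta$ equals $-1$ if the point belongs to a vertex of $D$, and $0$ otherwise. The three corner relations are thus
\[d-l-r=1,\qquad d+l'-l=\epsilon,\qquad d+r'-r=\epsilon',\]
with $\epsilon,\epsilon'\in\{0,1\}$. Eliminating $d$ gives
\[1+r+l'=\epsilon,\qquad 1+l+r'=\epsilon'.\]
Therefore $\epsilon=\epsilon'=d=1$ and $l=l'=r=r'=0$. That is, $D$ agrees with $\Delta_j$ on $B_j$.

In case (3), the same relations hold with zero on the right, and they force $D$ to vanish on $B_j$.

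In every case, after subtracting the $\Delta_j$ in case (2), we have a domain which vanishes on $Q$ and has no corners on the new curves. Each new curve occurs in its boundary with constant multiplicity, and this multiplicity is zero because the curve passes through a band. So the domain belongs to the original diagram.
\end{proof}

The holomorphic curves split along with the domains. In case (1), a component with a corner at $c^j$ has constant projection to the Heegaard surface, since $D$ vanishes near $c^j$. A representative of $D$ is therefore a representative in the sutured diagram together with the trivial strips over the $c^j$. In case (2), the $\Delta_j$ are disjoint from the rest of the support. A representative of $D$ is therefore a representative of $D-\sum_j\Delta_j$ together with the unique holomorphic triangle over each $\Delta_j$.

\subsection{The comparison map}

Only domains with $n_z=0$ contribute to the differential of a generator $[\bx,0]$. By Lemma \ref{lem:local}(1) and our choice of cycle, the map
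\[\bx\otimes1\mapsto[\bx\cup\bcc_X,0]\]
therefore identifies $\SFC(\Sigma,\bb,\ba)\otimes\Lambda$ with a subcomplex $C$ of the complex $\CF^+$ of the extended diagram. Recall that $\SFH(-N^+)\cong\SFH(-N)$. Passing to homology and projecting to the extremal summand, we obtain
\[A_N:\SFH(-N)\otimes\Lambda\to\HF^+(-Y_N|{-}R;\Gamma_\eta).\]
We need only a weak form of invariance for this map.

\begin{lemma}\label{lem:invariance}
Whether $A_N$ is an isomorphism does not depend on the extended diagram.
\end{lemma}

\begin{proof}
The dimensions of the source and target are invariants, and the first is finite, so it suffices to show that the rank of $A_N$ is an invariant. Given two extended diagrams, we will find a quasi-isomorphism between their complexes $\CF^+$ which respects $\mathrm{Spin}^c$ structures and maps the first subcomplex $C$ into the second. This gives an inequality between the ranks, and equality follows by symmetry.

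We use the standard maps from the invariance proof for $\HF^+$ \cite{OSdisks}. The map for a change of almost complex structure preserves $C$ by Lemma \ref{lem:local}(1). The map for a stabilization of $\Sigma$ near its boundary adds a point to each generator, and so preserves $C$ as well.

After stabilizing, we may assume that the two sutured diagrams have the same Heegaard surface in $N^+$ \cite[Proposition 2.15]{Juhasz}. We can then pass from one to the other in steps, each of which replaces $\bb$ or $\ba$ by a set $\bg$ defining the same compression body, with $(\bg,\bb,\ba)$ or $(\bb,\ba,\bg)$ admissible \cite[Section 9]{JTZ}. Extend this triple, using arcs in $\Sigma\smallsetminus\bg$ which represent the $s_j\cap R_-$ or the $s_j\cap R_+$, respectively. The new pair is again an extended diagram, up to a change of coordinates in the bands. The extended triple is admissible by Lemma \ref{lem:local}(3), and its old and new attaching sets define the same handlebody. Counting triangles with a vertex at the top-degree cycle is therefore a quasi-isomorphism. It preserves $C$ by Lemma \ref{lem:local}(2).
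\end{proof}

\begin{lemma}\label{lem:contact}
Suppose the marked manifold $N$ underlies a sutured contact manifold $(N,\xi)$, with compatible partial open book $\ob$. Let $\bar\xi=\xi\cup\bar\xi_F|_X$. Then there are an extended diagram and an open book $\overline{\ob}$ compatible with $(Y_N,\bar\xi)$ such that
\[A_N(c_{\HF}(\ob)\otimes1)=c_{\HF}(\overline{\ob}).\]
\end{lemma}

\begin{proof}
The partial open book presents $N$ as $H(S)$ with contact 2-handles attached. The free faces of these handles are disks in $\partial N$, each meeting the suture in an arc. By an isotopy preserving the suture, we may shrink them to small disks which miss the feet of the 1-handles of $X$ and the curves $s_j$.

Those 1-handles can then be attached first, which enlarges $S$ to a surface $S^+$. Now $(Y_N,\bar\xi)$ is obtained from $H(S^+)$ by attaching contact 2-handles along the curves of $\ob$ and the curves $s_j$, followed by a Darboux ball. This is an open book $\overline{\ob}$ compatible with $\bar\xi$.

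For $-N^+$, use the diagram associated with $S^+$ and the curves of $\ob$. Its extension is exactly the diagram associated with $\overline{\ob}$, and $\bcc_{\ob}\cup\bcc_X=\bcc_{\overline{\ob}}$. The class of $[\bcc_{\overline{\ob}},0]$ already lies in the extremal summand, because $(Y_N,R,\bar\xi,\eta)$ is a contact closure by Remark \ref{rmk:local}.
\end{proof}

\subsection{Theorems \ref{thm:saturated} and \ref{thm:generate} imply Theorem \ref{thm:mainob}}\label{ssec:reduce}

Call a class of marked manifolds of genus $g$ \emph{saturated} if
\begin{itemize}
\item it contains $H(F_g)$, marked by the identity;
\item it contains every compressible marked manifold; and
\item whenever it contains two members of a surgery triad, marked through their common boundary, it contains the third.
\end{itemize}

\begin{theorem}\label{thm:saturated}
For any contact closure of $H(F_g)$ as in Subsection \ref{ssec:diagrams}, the marked manifolds $N$ for which $A_N$ is an isomorphism form a saturated class.
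\end{theorem}

Given a connected sutured manifold $(M,\Gamma)$, let $Z$ be a connected surface with $\partial Z=\Gamma\sqcup S^1$, and glue $Z\times[-1,1]$ to $M$ along a neighborhood of $\Gamma$. The new surfaces $R_\pm\cup Z$ are connected, have one boundary component, and have the same genus. For each large $g$ there is a unique choice of $Z$ for which this genus is $g$, and we denote the result by $M^g$. Note that $M^g$ is obtained from $M$ by attaching contact 1-handles.

\begin{theorem}\label{thm:generate}
Let $M$ be a connected balanced sutured manifold. For all sufficiently large $g$, the manifold $M^g$, with any marking, belongs to every saturated class of genus $g$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:mainob}]
By Theorem \ref{thm:shm}(2) and Subsection \ref{ssec:hf}, attaching contact 1-handles changes neither of the Floer groups in question nor their contact classes. We may thus make $M$ connected, and then replace it by $N=M^g$, with $g$ as in Theorem \ref{thm:generate}.

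Choose a marking of $N$, and a contact closure of $H(F_g)$ whose genus is large enough for both $c_{\HM}(\xi_F)$ and $c_{\HM}(\xi)$. By Theorems \ref{thm:saturated} and \ref{thm:generate}, $A_N$ is an isomorphism. In the diagram of Lemma \ref{lem:contact}, it takes $c_{\HF}(\ob)\otimes1$ to $c_{\HF}(\overline{\ob})$. Since $(Y_N,R,\bar\xi,\eta)$ is a contact closure of $(N,\xi)$, Theorem \ref{thm:closed} gives an isomorphism
\[\HF^+(-Y_N|{-}R;\Gamma_\eta)\to\HMto(-Y_N|{-}R;\Gamma_\eta)=\SHM(-N)\]
which takes $c_{\HF}(\overline{\ob})$ to $c_{\HM}(\bar\xi)=c_{\HM}(\xi)$. The composite, rescaled by a unit if necessary, is the required map.
\end{proof}

\subsection{Proof of Theorem \ref{thm:saturated}}

We check the three conditions in turn.

\smallskip
\noindent\emph{The product.} Let $N=H(F)$, so that $Y_N=Y_F$. The source of $A_N$ is $\Lambda$. By Theorems \ref{thm:closed} and \ref{thm:shm}(1), the target is one-dimensional, and is generated by the class of any open book compatible with $\bar\xi_F$. Lemma \ref{lem:contact} shows that such a class lies in the image of $A_N$.

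\smallskip
\noindent\emph{Compressible manifolds.} If $N$ is compressible, then the source vanishes by Theorem \ref{thm:vanish}(1). The surface $R$ is isotopic in $Y_N$ to each of $R_\pm\cup T$. A curve which bounds no disk in $R_\pm$ bounds none in $R_\pm\cup T$, since $T$ has positive genus. Compressing along such a curve represents $[R]$ either by a connected surface of genus $g(R)-1$, or by two surfaces whose genera are positive and sum to $g(R)$. By Theorem \ref{thm:vanish}(2), every $\spc$ with nonzero Floer homology satisfies $|\langle c_1(\spc),[R]\rangle|\leq2g(R)-4$. So the target vanishes too.

\smallskip
\noindent\emph{Triads.} Let $N_0,N_1,N_2$ be a triad of marked manifolds, ordered as in Theorem \ref{thm:triangle}. After a cyclic relabeling, we may suppose that $A_{N_0}$ and $A_{N_1}$ are the two maps known to be isomorphisms. Present the triad $N_0^+,N_1^+,N_2^+$ by diagrams $(\Sigma,\bb^k,\ba)$ as in Subsection \ref{ssec:triangle}.

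The punctured torus containing the filling slopes compresses to a disk in $R_-$, so we can choose the arcs $b_j$ to avoid this torus and all of the $\bb^k$. Use these arcs to extend the diagram with $k=0$. Inductively, take each new curve of $\bb^{k+1}$ to be a small Hamiltonian translate of the corresponding new curve of $\bb^k$, which crosses it once outside the band and once inside, with slightly larger slope. Up to a change of coordinates in the bands, each $(\bb^{k+1},\bb^k,\ba)$ is then an extended triple. Together these triples present the triad of closed manifolds $Y_{N_k}$.

The two thin bigons between a new curve and its translate occupy the left and right quadrants at their crossing in the band. By the rule following \eqref{eqn:corner}, this crossing is their input. So the top-degree generator of the extended pair $(\bb^{k+1},\bb^k)$ is the original one together with these crossings. Writing $f_k$ and $f_k^+$ for the sutured and closed triangle maps, Lemma \ref{lem:local}(2) and the splitting of holomorphic curves now give
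\[f_k^+([\bx\cup\bcc_X,0])=[f_k(\bx)\cup\bcc_X,0].\]
The surgeries take place away from $R$, so the maps $f_k^+$ preserve the value of $\langle c_1(\spc),[R]\rangle$. They therefore commute with the projections to the extremal summands, and restrict to an exact sequence of these summands.

Let $G_k=\SFH(-N_k)\otimes\Lambda$ and $G_k'=\HF^+(-Y_{N_k}|{-}R;\Gamma_\eta)$. We have obtained a commutative diagram with exact rows:
\[
\begin{CD}
G_0 @>>> G_1 @>>> G_2 @>>> G_0 @>>> G_1\\
@VV{A_{N_0}}V @VV{A_{N_1}}V @VV{A_{N_2}}V @VV{A_{N_0}}V @VV{A_{N_1}}V\\
G_0' @>>> G_1' @>>> G_2' @>>> G_0' @>>> G_1'.
\end{CD}
\]
The four outer vertical maps are isomorphisms, whichever diagrams define them, by Lemma \ref{lem:invariance}. The five lemma shows that $A_{N_2}$ is an isomorphism. \qed

\subsection{Proof of Theorem \ref{thm:generate}}

This subsection involves no Floer homology and no contact structures. Call a connected balanced sutured manifold \emph{good} if it satisfies the conclusion of Theorem \ref{thm:generate}. We have the following three rules.
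\begin{itemize}
\item[(G1)] \emph{Attaching a contact 1-handle does not affect whether $M$ is good.} For large $g$ it does not change $M^g$, because the handle can be absorbed into $Z\times[-1,1]$.
\item[(G2)] \emph{Compressible manifolds are good.} A curve in $R_\pm$ which bounds a disk in $R_\pm\cup Z$ bounds one in $R_\pm$, since $Z$ is connected and contains the boundary of that union. So $M^g$ is compressible if $M$ is.
\item[(G3)] \emph{If two members of a surgery triad are good, then so is the third.} The operation $M\mapsto M^g$ takes triads to triads, and a marking of one member marks all three.
\end{itemize}

We will use a standard source of triads. Given a simple closed curve $s\subset\partial M$, push it into the interior and give it the framing induced by $\partial M$. Then $M$ forms a triad with the surgeries $M_0(s)$ and $M_1(s)$ of slopes $0$ and $1$. Twisting along the annulus between $s$ and its pushoff gives a diffeomorphism $M_1(s)\to M$, which restricts to a Dehn twist along $s$ on the boundary. In $M_0(s)$, this annulus is capped off to a disk with boundary $s$, and cutting along that disk gives $M$ with a 2-handle attached along $s$.

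\begin{lemma}\label{lem:ball}
Every balanced sutured ball is good.
\end{lemma}

\begin{proof}
If the suture is disconnected, then some component of $R_+$ or $R_-$ is not a disk, and (G2) applies. Otherwise $M^g=H(F_g)$, and we must show that a saturated class contains this manifold with every marking.

Up to isotopy, a marking is a product of Dehn twists along curves $s\subset R_\pm$ which bound no disk in $R_\pm$. For such a curve, $0$-surgery on the pushoff is compressible. The triad above then shows that composing a marking with the twist along $s$, or with its inverse, does not affect membership in a saturated class. The class contains the identity marking, so it contains them all.
\end{proof}

\begin{lemma}\label{lem:handlebody}
Every balanced sutured handlebody is good.
\end{lemma}

\begin{proof}
We induct on the genus, starting from Lemma \ref{lem:ball}. Let $(M,\Gamma)$ have positive genus, fix a nonseparating meridian disk $E$, and induct further on the even number $|\partial E\cap\Gamma|$. If this number is $0$, then (G2) applies. If it is $2$, then $E$ is a product disk, and cutting along it lowers the genus, so (G1) applies.

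Otherwise, let $U\subset\partial M$ be a thin disk around an arc of $\partial E$ which meets $\Gamma$ three times. Label the points of $\Gamma\cap\partial U$ cyclically by $p_1,\dots,p_6$, with $p_1,p_2,p_3$ on one side of $\partial E$. For $i=1,2,3$, there is a unique way, up to isotopy, to join these points by three disjoint arcs in $U$ so that $p_i$ is joined to $p_{i+3}$. Let $\Gamma_i$ consist of these arcs together with $\Gamma\smallsetminus U$. Then $\Gamma_2=\Gamma$. In each of $\Gamma_1$ and $\Gamma_3$, only one of the three arcs needs to cross $\partial E$, so $(M,\Gamma_1)$ and $(M,\Gamma_3)$ are good by induction. By (G1) and (G3), it now suffices to show that the three manifolds $(M,\Gamma_i)$ form a triad once a contact 1-handle is attached to each.

In the torus $T^2=\mathbb{R}^2/\mathbb{Z}^2$, take the three closed geodesics through the origin of slopes $0$, $1$, and $\infty$. They cut $T^2$ into two triangles, which alternate around the origin. Form the boundary connected sum of $M$ with $T^2\times[0,1]$, by identifying $U$ with a small disk about the origin in $T^2\times\{1\}$. Do this so that what remains of the $i$th geodesic is an arc from $p_i$ to $p_{i+3}$. These three arcs and $\Gamma\smallsetminus U$ form a suture, with one triangle added to $R_+$ and the other to $R_-$. Let $N_i$ be the Dehn filling of $T^2\times\{0\}$ along the slope of the $i$th geodesic. The $N_i$ form a triad.

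A parallel copy of the $i$th geodesic bounds a disk in $N_i$. It misses the $i$th arc and crosses each of the other two once, so this is a product disk. Cutting along it returns $M$, with a suture which agrees with $\Gamma$ outside $U$. Inside $U$, the $i$th arc survives, and the four halves of the other two arcs are rejoined in pairs. This suture is $\Gamma_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generate}]
A compact, connected, oriented 3-manifold with nonempty boundary is obtained from a handlebody by attaching 2-handles. We induct on their number, starting from Lemma \ref{lem:handlebody}. Suppose that $M$ is obtained from $M'$ by attaching a 2-handle along $s$, and that $M'$ is good for every balanced choice of suture.

Since $\Gamma$ meets every component of $\partial M$, we may isotope it to cross each free face of the handle in one arc. Delete these two arcs, and join the four loose ends by two arcs across the attaching annulus, in such a way that the division into $R_\pm$ extends. This gives a suture $\Gamma'$ on $M'$ which meets $s$ twice.

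The curve $s$ bounds a product disk in $(M'_0(s),\Gamma')$, and cutting along this disk gives $(M,\Gamma)$. In particular, $\Gamma'$ is balanced. Both $(M',\Gamma')$ and $(M'_1(s),\Gamma')$ are good, because their underlying manifolds are diffeomorphic to $M'$. Hence $(M'_0(s),\Gamma')$ is good by (G3), and $(M,\Gamma)$ is good by (G1).
\end{proof}

\end{document}
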